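\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title{The least integer whose totient is divisible by a given number,
and a question of Erd\H os}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $m_n$ be the least positive integer $m$ with $n\mid\phi(m)$. Erd\H os
asked whether there are infinitely many primes $p$ for which $n=p-1$ is the
only solution of $m_n=p$. We prove that there are. More generally, for every
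$k\ge1$ there are infinitely many primes $p$ for which this equation has
exactly $k$ solutions. The proof combines the Maynard--Tao sieve with a recent
bilinear estimate for shifted products.
\end{abstract}

\section{Introduction}

For a positive integer $n$, let $p_n$ be the least prime congruent to $1$
modulo $n$, and let $m_n$ be the least positive integer $m$ for which $n$
divides Euler's function $\phi(m)$. Since $n$ divides both $\phi(p_n)$ and
$\phi(n^2)$,
\begin{equation}\label{triv}
m_n\le\min(p_n,n^2).
\end{equation}
If $p$ is an odd prime, then $m_{p-1}=p$, and every solution of $m_n=p$ divides
$p-1$. Hence the \emph{multiplicity}
\[
\nu(p)=|\{n: m_n=p\}|
\]
is a positive integer. For instance, $\nu(13)=1$, $\nu(19)=2$ and $\nu(29)=3$.

In 1979, Erd\H os \cite{Er} raised three questions about these numbers, which
make up Problem 456 of \cite{Bl}. Is $m_n<p_n$ for almost all $n$? Does
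$p_n/m_n\to\infty$ for almost all $n$? Are there infinitely many primes $p$
with $\nu(p)=1$?

The closest earlier work known to us is an online announcement by Turturean
\cite{Tu}, which we quote from memory and do not use. It answers the first two
questions negatively. It answers the third positively under Dickson's prime
tuples conjecture, by the observation that $\nu(8\ell+1)=1$ if $\ell$,
$2\ell+1$ and $8\ell+1$ are all prime. We settle the third question without
any such hypothesis.

\begin{Thm}\label{one}
There is a constant $C$ such that, for all large $X$, at least $X/(\log X)^C$
primes $p\le X$ satisfy $\nu(p)=1$. That is, for these primes $m_n=p$ holds
only for $n=p-1$.
\end{Thm}

Ford \cite{Fo} proved that every $k\ge2$ is the multiplicity of some value of
$\phi$. The corresponding statement for $\nu$ is also true, and is easier than
Theorem~\ref{one}.

\begin{Thm}\label{many}
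Fix $k\ge2$. For all large $X$, at least $X/(\log X)^{5/4}$ primes $p\le X$
satisfy $\nu(p)=k$.
\end{Thm}

Apart from classical results, the proofs use one deep theorem. This is a mean
square estimate from a preprint of Jiang, Lau and L\"u \cite{JLL}, obtained by
the method that OpenAI \cite{OA} introduced to prove the Poisson--Dirichlet law
for $p-1$. We state it as Lemma \ref{II}.

The next three subsections describe the three steps in the proof of
Theorem~\ref{one}. They are carried out in Sections \ref{Sprelim},
\ref{Sleast} and \ref{Spairs}, and combined in Section \ref{Sproofs}. A
dispersion estimate is left to Section \ref{Sdisp}.

\subsection{A criterion for multiplicity one}

Every proper divisor of $p-1$ divides $(p-1)/\ell$ for some prime $\ell$. So
$\nu(p)=1$ if and only if
\begin{equation}\label{crit}
m_{(p-1)/\ell}<p\qquad\text{for every prime }\ell\mid p-1 .
\end{equation}
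For small $\ell$ this is very restrictive. For $\ell=2$ it forces $(p-1)/2$ to
be a value of $\phi$. We meet the conditions for $\ell=2$ and $\ell=3$ with the
help of a second prime. Call an integer \emph{suitable} if it has the form
\[
4^t3^s,\qquad 1\le t\le16,\quad s\ge2 .
\]

\begin{prop}\label{Pcrit}
Let $a,b,n$ be positive integers such that $b$ has no prime factor exceeding
$3$ and $b/a$ is suitable. Suppose that $r=an+1$ and $p=bn+1$ are prime, that
$r>b/a$, and that $m_{bn/\ell}<p$ for every prime $\ell\mid n$. Then $\nu(p)=1$.
\end{prop}

The restriction $t\le16$ comes from the five known Fermat primes.

\subsection{The least prime congruent to $1$}

For large $\ell$ we verify \eqref{crit} by bounding $p_h$ with $h=(p-1)/\ell$.
The Bombieri--Vinogradov theorem gives $p_h\le h^{2+\varepsilon}$ for almost
all $h$, which is of no use when $\ell<\sqrt p$. We need the following
stronger estimate.

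\begin{prop}\label{Pleast}
For every $A>0$, the number of $h\le X$ with
\[
p_h>h\exp\big((\log h)^{1/5}\big)
\]
is $O_A(X/(\log X)^A)$.
\end{prop}

It is essential that $A$ is arbitrary, because the exceptional set must be
smaller than a set of prime tuples. Granville \cite{Gr} and Ford, Luca and
Moree \cite{FLM} make a comparison of this kind for invariants of cyclotomic
fields. There the tuples are supplied by the Hardy--Littlewood conjecture.

\subsection{Pairs of primes with a suitable ratio}

From now on $x$ is large, $q$ and $\ell$ denote primes, and
\[
L=\log x,\qquad z=\exp(L^{0.24}),\qquad
V=\prod_{q\le z}\Big(1-\frac1q\Big)\asymp L^{-0.24}.
\]
An integer is \emph{rough} if it has no prime factor $\le z$. We write $\rho$
for the indicator function of the rough integers and $\tau$ for the divisor
function.

\begin{prop}\label{Ppairs}
There are a constant $C_1$ and a finite set $S$ of positive integers, none
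having a prime factor exceeding $3$, with the following property. For all large
$x$, there are at least $xL^{-C_1}$ rough $n\in(x,2x]$ such that $an+1$ and
$bn+1$ are both prime for some $a,b\in S$ with $b/a$ suitable.
\end{prop}

The proof uses the sieve of Maynard \cite{Ma} and Tao. That sieve needs many
linear forms, while only $17$ powers of $4$ are available to us. We therefore
sort the forms into $17$ bins and find primes in two different bins, a device
due to Banks, Freiberg and Maynard \cite{BFM}. As we also need $n$ to be rough,
we give the argument in full.

\section{Preliminaries}\label{Sprelim}

\subsection{Proposition \ref{Pcrit}}

\begin{lem}\label{fermat}
If $R$ is suitable, there are positive integers $u_2,u_3<R$ with
$\phi(u_2)=R/2$ and $\phi(u_3)=R/3$.
\end{lem}

\begin{proof}
Let $R=4^t3^s$. The primes $5,17,257,65537$ have totients $4,4^2,4^4,4^8$. Since
$0\le t-1\le15$, some product $F$ of distinct primes from this list has
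$\phi(F)=4^{t-1}$. Moreover,
\[
\frac F{\phi(F)}\le\frac{5\cdot17\cdot257\cdot65537}{2^{30}}
=\frac{2^{32}-1}{3\cdot2^{30}}<\frac43,
\]
so $F<4^t/3$. Take $u_2=3^{s+1}F$ and $u_3=7\cdot3^{s-1}F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcrit}]
We need only check \eqref{crit} for $\ell\in\{2,3\}$. Apply Lemma \ref{fermat}
with $R=b/a$. Since $u_\ell<R<r$, we have
\[
\phi(u_\ell r)=\frac{Ran}{\ell}=\frac{p-1}{\ell},\qquad
u_\ell r\le(R-1)r=p-1+R-r<p. \qedhere
\]
\end{proof}

\subsection{Rough numbers}

We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following
form.

\begin{lem}\label{FL}
Fix $C_0\ge1$. There are numbers $\lambda^\pm_c\in[-1,1]$, supported on the
squarefree $c\le x^{1/100}$ with no prime factor exceeding $z$, such that
$\theta^\pm(n)=\sum_{c\mid n}\lambda_c^\pm$ satisfy
$\theta^-\le\rho\le\theta^+$, and
\[
\sum_c\lambda^\pm_cg(c)=\big(1+O(\exp(-\sqrt L))\big)\prod_{q\le z}(1-g(q))
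\]
uniformly for multiplicative $g$ with $0\le g(q)\le\min(C_0/q,3/5)$.
\end{lem}

The next lemma is also in \cite[Section 3]{JLL}.

\begin{lem}\label{mob}
With $U=x^{1/5}$,
\[
\sum_{d\le U}\frac{\mu(d)\rho(d)}d\ll L^{-2},\qquad
\sum_{d\le U}\frac{\mu(d)\rho(d)\log d}d=-\frac1V+O(L^{-2}).
\]
\end{lem}

\begin{proof}
We have $\mu(d)\rho(d)=\sum_{sm=d}\mu(m)$, where $s$ runs over the integers with
no prime factor exceeding $z$. Note that $\sum_s1/s=1/V\ll L$. By Rankin's
trick,
\[
\sum_{s>\sqrt U}\frac1s\le U^{-1/(2\log z)}
\prod_{q\le z}\big(1-q^{-1+1/\log z}\big)^{-1}\ll L^{-4},
\]
so these $s$ contribute $O(L^{-2})$ to either sum. For $s\le\sqrt U$, use the
prime number theorem in the forms $\sum_{m\le U/s}\mu(m)/m\ll L^{-4}$ and
$\sum_{m\le U/s}\mu(m)(\log m)/m=-1+O(L^{-4})$.
\end{proof}

\section{Estimates for the least prime $p_h$}\label{Sleast}

\subsection{Type I and Type II sums}

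Fix a smooth $\eta\ge0$, supported in $[1,4]$, with
$\sum_{j\in\mathbb Z}\eta(t/2^j)=1$ for $t>0$. The following is
\cite[Theorem 4.1]{JLL} with the parameters $\delta=1/5$, $C=1$ and $v=0$. We
have dropped a normalizing factor that is at least $1$.

\begin{lem}[Jiang, Lau and L\"u]\label{II}
For every $B>0$ there is a $K_0$ such that the following holds for each fixed
$K\ge K_0$. Let $0.1<\vartheta_1<\dots<\vartheta_K<0.2$ with
$\vartheta_{i+1}-\vartheta_i\ge1/(20K)$. Let
$\CP_i\subseteq[\exp(L^{\vartheta_i}),\exp(2L^{\vartheta_i})]$ be disjoint sets
of primes with $\frac14\le\sum_{q\in\CP_i}1/q\le\frac12$, and put
$\CA=\{q_1\cdots q_K:q_i\in\CP_i\}$. Suppose that $M,N\ge x^{1/5}$,
$MN\asymp x$, $|\beta_t|\le L$ and $Y>0$. Then, for large $x$,
\[
\sum_{h\ge1}\Bigg|\sum_{a\in\CA}\eta(a/Y)
\sum_{\substack{dt=ah+1\\ M<d\le2M,\ N<t\le2N}}
\mu(d)\rho(d)\rho(t)\beta_t\Bigg|^2\ll xYL^{-B}.
\]
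\end{lem}

We apply this with
\[
\vartheta_i=\frac1{10}+\frac i{10(K+1)},\qquad
\CP_i=\big\{q:L^{\vartheta_i}<\log q\le\tfrac32L^{\vartheta_i}\big\}.
\]
The hypotheses hold for large $x$, since $\sum_{q\in\CP_i}1/q\to\log\frac32$.
We also put
\begin{equation}\label{YH}
Y=\exp\big(\tfrac54L^{\vartheta_K}\big),\qquad H=x/Y .
\end{equation}
Implied constants may depend on $K$. Write $a\in\CA$ as $bq$ with $q\in\CP_K$.
Then $\log b=o(L^{\vartheta_K})$, so $\CP_K$ contains every prime in
$[Y/b,4Y/b]$. Also $\sum_b1/b\asymp1$. The prime number theorem therefore gives
\begin{equation}\label{mass}
\sum_{a\in\CA}\eta(a/Y)\gg Y/L .
\end{equation}
Note that the exponent of $L$ here does not depend on $K$.

\begin{lem}\label{I}
Let $\eta_1$ be a fixed smooth function supported in $[1,4]$, and put
\[
\Delta_d(h)=\sum_{a\in\CA}\eta_1(a/Y)
\Big(\one_{d\mid ah+1}-\frac{\one_{(d,ah)=1}}{\phi(d)}\Big).
\]
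If $|\sigma_d|\le1$, then for every $B>0$,
\[
\sum_{H<h\le2H}\Big|\sum_{d\le x^{0.41}}\sigma_d\Delta_d(h)\Big|\ll_B xL^{-B}.
\]
\end{lem}

We prove this lemma in Section \ref{Sdisp}.

\subsection{Primes of the form $ah+1$}

As in \cite[Sections 2 and 3]{JLL}, we detect primes by Vaughan's identity
restricted to rough numbers.

\begin{proof}[Proof of Proposition \ref{Pleast}]
Fix $K\ge2$ large enough for Lemma \ref{II} with $B=2A+6$. For a function $F$
of $a$ and $h$, put
\[
\|F\|=\sum_{H<h\le2H}\Big|\sum_{a\in\CA}\eta(a/Y)F(a,h)\Big|,
\]
and call $F$ \emph{negligible} if $\|F\|\ll xL^{-A-1}$. Write $n=ah+1$, so that
$x<n\le9x$. Each $n$ comes from at most $\tau(n-1)$ pairs $(a,h)$.

Let $U=x^{1/5}$ and
\[
\xi_e=\mu(e)\rho(e)\one_{e\le U},\qquad
\xi'_e=-\xi_e\log e-\sum_{\substack{dt=e\\ t\le U}}\xi_d\,\rho(t)\Lambda(t).
\]
Both sequences are supported on rough $e\le x^{2/5}$, and $\xi_e'\ll L$.
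Vaughan's identity, multiplied by $\rho(n)$, reads
\begin{equation}\label{vaughan}
\rho(n)\Lambda(n)=\rho(n)\sum_{e\mid n}(\xi_e\log n+\xi_e')
+\sum_{\substack{dt=n\\ d,t>U}}\mu(d)\rho(d)\rho(t)\beta_t,
\end{equation}
where $\beta_t=\sum_{u\mid t,\,u>U}\Lambda(u)\le\log t\le L$.

Split the last sum in \eqref{vaughan} into $O(L^2)$ dyadic pieces. By Cauchy's
inequality and Lemma \ref{II}, each piece has norm
$\ll(HxYL^{-2A-6})^{1/2}=xL^{-A-3}$. So this sum is negligible.

In the first term on the right of \eqref{vaughan}, replace the factor $\rho(n)$
by $\theta^+(n)$. The error has norm
\[
\ll L\sum_{x<n\le9x}(\theta^+(n)-\theta^-(n))\,\tau(n)\tau(n-1).
\]
We have $0\le\theta^+-\theta^-\le2\tau$, and Lemma \ref{FL} gives
$\sum_{n\le9x}(\theta^+(n)-\theta^-(n))\ll x\exp(-\sqrt L)$. By Cauchy's
inequality and the standard bounds for moments of $\tau$, the error is
negligible. So is the error in replacing $\log n$ by
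\[
\log(ah)=\log(a/Y)+\log(Yh),
\]
as these differ by $O(1/x)$.

What remains is a sum over the divisors $d=ce\le x^{0.41}$ of $ah+1$, where $d$
determines $c$ and $e$. We apply Lemma \ref{I} with $\eta_1(t)=\eta(t)$ and with
$\eta_1(t)=\eta(t)\log t$. The factor $\log(Yh)\ll L$ does not depend on $a$ or
$d$, and is harmless. We conclude that $\rho(n)\Lambda(n)-F_0(a,h)$ is
negligible, where
\[
F_0(a,h)=\sum_{(c,ah)=1}\frac{\lambda_c^+}{\phi(c)}\;
\sum_{(e,ah)=1}\frac{\xi_e\log(ah)+\xi'_e}{\phi(e)} .
\]

Let $h$ be even. By Lemma \ref{FL}, the sum over $c$ is $\gg V$. Since $e$ is
rough, we may replace $\phi(e)$ by $e$ and drop the condition $(e,ah)=1$, with
an error $O(L^3/z)$. Thus, by Lemma \ref{mob}, the sum over $e$ equals
\[
\Big(\log(ah)-\sum_{t\le U}\frac{\rho(t)\Lambda(t)}t\Big)\sum_d\frac{\xi_d}d
-\sum_d\frac{\xi_d\log d}d+o(1)=\frac1V+o(1).
\]
Hence $F_0(a,h)\gg1$.

Proper prime powers $n$ make a negligible contribution. If $h$ is even and
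$p_h>4Yh+1$, then none of the numbers $ah+1$ in our sum is prime. By
\eqref{mass}, such an $h$ contributes $\gg Y/L$ to a norm that is
$O(xL^{-A-1})$. It follows that $p_h\le4Yh+1$ for all but $O(HL^{-A})$ even
$h\in(H,2H]$.

Now $p_h\le p_{2h}$, $L\sim\log H$ and $\vartheta_K<1/5$. So for large $x$,
\[
p_h\le9Yh\le h\exp\big((\log h)^{1/5}\big)
\]
for all but $O(H/(\log H)^A)$ integers $h\in(H/2,H]$. In \eqref{YH}, $H$ is a
continuous function of $x$ that tends to infinity, so it takes every large
value. Summing over dyadic intervals completes the proof.
\end{proof}

\section{Lower bounds for pairs of primes}\label{Spairs}

Let $\kappa$ be a large fixed integer and $J=17\kappa$. In this section, implied
constants may depend on $J$. For $1\le i\le J$ put
\[
a_i=4^{\lceil i/\kappa\rceil}9^i,\qquad f_i(n)=a_in+1,
\]
and let $S=\{a_1,\dots,a_J\}$. We call $\lceil i/\kappa\rceil$ the \emph{bin}
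of $i$. If $i<j$ lie in different bins, then $a_j/a_i$ is suitable.

Let $\omega(q)$ be the number of roots of $nf_1(n)\cdots f_J(n)$ modulo $q$. The
$a_i$ are squares divisible by $6$. Hence $\omega(2)=\omega(3)=1$, and
$\omega(q)\le\min(J+1,(q+1)/2)$ for $q\ge5$. Put
\[
\CN=\{x<n\le2x: nf_1(n)\cdots f_J(n)\text{ is rough}\},\qquad
V^*=\prod_{q\le z}\Big(1-\frac{\omega(q)}q\Big).
\]
Then $V^*\gg L^{-J-1}$.

\subsection{Two quadratic forms}

Let $\CD$ be the set of squarefree rough numbers. For $r\in\CD$ define
\[
\psi_r(m)=\sum_{d\mid(r,m)}\mu(d)d=\prod_{q\mid r}(1-q\one_{q\mid m}).
\]
Observe that $\psi_r(m)=1$ when $m$ is a prime exceeding $r$. Given
$I\subseteq\{1,\dots,J\}$ and a finitely supported real function $y$ on
$\CD^I$, put
\[
\Theta_y(n)=\sum_{\br}y(\br)\prod_{i\in I}\frac{\psi_{r_i}(f_i(n))}{r_i},
\qquad Q(y)=\sum_{\br}\frac{y(\br)^2}{\prod_{i\in I}r_i}.
\]

\begin{lem}\label{quad}
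Suppose that $|y|\le L^2$, and that $y(\br)=0$ unless $\prod r_i\le x^{0.22}$.
Then, for every $A>0$,
\begin{equation}\label{q0}
\sum_{n\in\CN}\Theta_y(n)^2=xV^*Q(y)+O_A(xL^{-A}).
\end{equation}
If $j\in\{1,\dots,J\}\setminus I$, then also
\begin{equation}\label{q1}
\sum_{\substack{n\in\CN\\ f_j(n)\text{ prime}}}\Theta_y(n)^2
=(1+o(1))\frac{xV^*}{VL}Q(y)+O_A(xL^{-A}).
\end{equation}
\end{lem}

\begin{proof}
Expanding the $\psi_{r_i}$, we get $\Theta_y(n)=\sum\alpha_{\bd}$, summed over
the $\bd\in\CD^I$ with $d_i\mid f_i(n)$ for all $i\in I$. Here
$\alpha_{\bd}\ll L^{J+2}$ and $\prod d_i\le x^{0.22}$. After squaring, we must
count the $n$ with $[d_i,d_i']\mid f_i(n)$ for all $i\in I$.

A common divisor of $f_i(n)$ and $f_{i'}(n)$ divides $a_i-a_{i'}$. So there are
no such $n$ unless the rough numbers $[d_i,d_i']$ are pairwise coprime. If they
are, then $n$ runs over one class modulo $w=\prod[d_i,d_i']\le x^{0.44}$. For
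the same reason, $f_j(n)$ is coprime to $w$ on this class when $j\notin I$.

We sift the class using Lemma \ref{FL}. For \eqref{q0} the densities are
$g(q)=\omega(q)/q$, and the main term is $Z/w$ with $Z=xV^*$.

For \eqref{q1} we sift the $n$ in the class for which $f_j(n)$ is prime. Their
expected number is $Z_j/\phi(w)$, where
\[
Z_j=\frac1{\phi(a_j)}\int_{a_jx}^{2a_jx}\frac{dt}{\log t}\sim\frac{3x}L .
\]
The densities are now $g(2)=1/2$, $g(3)=1/3$, and $g(q)=(\omega(q)-1)/(q-1)$ for
$q\ge5$. Thus $\prod_{q\le z}(1-g(q))=V^*/(3V)$, and the main term is
$Z/\phi(w)$ with $Z=Z_jV^*/(3V)\sim xV^*/(VL)$.

In both cases the remainder terms have moduli $m\ll x^{0.45}$, and each modulus
has total weight at most $(L\tau(m))^{O(1)}$. Their sum is $O_A(xL^{-A})$. This
is trivial for \eqref{q0}. For \eqref{q1} it follows from the
Bombieri--Vinogradov theorem and Cauchy's inequality.

In the main terms we discard the factors $1+O(\exp(-\sqrt L))$, replace
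$\phi(w)$ by $w$, and drop the coprimality condition. All prime factors of $w$
exceed $z$, so the total cost is $xL^{O(1)}/z$. We are left with
\[
Z\sum_{\bd,\bd'}\frac{\alpha_{\bd}\alpha_{\bd'}}{\prod[d_i,d_i']} .
\]
The double sum is the expectation of $\Theta_y^2$ when the $f_i(n)$ are replaced
by independent uniform residues modulo $\prod_{q\le x}q$. For a uniform residue,
the $\psi_q$ are independent, with mean $0$ and variance $q-1$. Hence
$\psi_r\psi_{r'}$ has mean $\phi(r)\one_{r=r'}$, and the double sum equals
\[
\sum_{\br}y(\br)^2\prod_{i\in I}\frac{\phi(r_i)}{r_i^2}
=Q(y)+O(L^{O(1)}/z).\qedhere
\]
\end{proof}

\subsection{Primes in two bins}

\begin{proof}[Proof of Proposition \ref{Ppairs}]
Put $t(r)=50(\log r)/L$ and $W=VL/50$. For every fixed $u>0$,
\begin{equation}\label{harm}
\sum_{r\in\CD,\ t(r)\le u}\frac1r\sim uW .
\end{equation}
Indeed, the $r\le\exp(\sqrt L)$ contribute $O(V\sqrt L)$ by Mertens' theorem.
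Beyond that point the rough numbers have density $(1+o(1))V$ by the fundamental
lemma, and those that are not squarefree contribute $O(L/z)$.

Let $T=100J\log J$. Following \cite{Ma}, take $G(t)=1/(1+Tt)$ for
$0\le t\le\frac12$, and $G(t)=0$ for $t>\frac12$. Then
\[
I_1:=\int_0^\infty G=\frac{\log(1+T/2)}T,\quad
I_2:=\int_0^\infty G^2=\frac1{T+2},\quad
\int_0^\infty tG(t)^2\,dt\le\frac{I_1}T .
\]
Put $\delta=I_1^2/(50I_2)$. As $\kappa\to\infty$, we have
$2JI_1/(TI_2)\to1/50$ and $\delta\sim(\log J)/(5000J)$. We fix $\kappa$ so that
\begin{equation}\label{kappa}
\frac{2JI_1}{TI_2}<\frac1{20},\qquad\kappa\delta\ge1 .
\end{equation}

For $\br\in\CD^J$, let $y(\br)=\prod_iG(t(r_i))$ if $\sum_it(r_i)\le1$, and let
$y(\br)=0$ otherwise. For a function $F$ on $\CN$, write
\[
\E F=\frac1{xV^*(WI_2)^J}\sum_{n\in\CN}F(n)\Theta_y(n)^2 .
\]
Let $\pi_j(n)$ be $1$ if $f_j(n)$ is prime, and $0$ otherwise. We claim that,
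for large $x$,
\begin{equation}\label{three}
\E1\le1+o(1),\qquad \E\pi_j\ge0.9\delta,\qquad
\E\pi_i\pi_j\le6\delta^2\quad(i\ne j).
\end{equation}

By \eqref{harm} and partial summation, $Q(y)\le(1+o(1))(WI_2)^J$. So the first
claim follows from \eqref{q0}.

If $f_j(n)$ is prime, then $\Theta_y(n)=\Theta_{y_j}(n)$, where
$y_j=\sum_{r_j}y(\br)/r_j$ is a function of the other coordinates. When
$\sum_{i\ne j}t(r_i)\le\frac12$, we have
\[
y_j=(1+o(1))WI_1\prod_{i\ne j}G(t(r_i)).
\]
For the remaining tuples $1<2\sum_{i\ne j}t(r_i)$. Hence the sum of
$\prod_{i\ne j}G(t(r_i))^2/r_i$ over them is at most
\[
\Big(\frac{2JI_1}{TI_2}+o(1)\Big)(WI_2)^{J-1}.
\]
By \eqref{kappa}, $Q(y_j)\ge(0.95+o(1))(WI_1)^2(WI_2)^{J-1}$. Now \eqref{q1}
gives the second claim.

For the third claim, put $y_{ij}=\sum_{r_i,r_j}y(\br)/(r_ir_j)$ and
\[
W'=\sum_{r\in\CD,\ r\le x^{1/5}}\frac1r\sim\frac{VL}5,\qquad
y'=\frac{\one_{r_i\le x^{1/5}}}{W'}\,y_{ij}.
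\]
Then $y'$ is a function of the coordinates other than $r_j$, and it satisfies
the hypotheses of Lemma \ref{quad}. If $f_i(n)$ and $f_j(n)$ are both prime,
then $\Theta_{y'}(n)=\Theta_{y_{ij}}(n)=\Theta_y(n)$. Therefore
$\pi_i\pi_j\Theta_y^2\le\pi_j\Theta_{y'}^2$. Also
\[
Q(y')=\frac{Q(y_{ij})}{W'}\le(5+o(1))\frac{(WI_1)^4(WI_2)^{J-2}}{VL}.
\]
By \eqref{q1}, $\E\pi_i\pi_j\le5\delta^2+o(1)$. This proves \eqref{three}.

Let $P$ be the sum of the $\pi_j$ over one bin. By \eqref{kappa} and
\eqref{three}, $\E P\ge0.9\kappa\delta\ge0.9$, and
\[
\E P^2\le\E P+6(\kappa\delta)^2\le9(\E P)^2 .
\]
Cauchy's inequality gives $\E\one_{P>0}\ge1/9$. Let $\CG$ be the set of
$n\in\CN$ for which at least two bins contain a prime. Summing over the bins, we
get $17/9\le\E1+16\,\E\one_{\CG}$. Thus $\E\one_{\CG}\ge1/18+o(1)$, and so
\[
\sum_{n\in\CG}\Theta_y(n)^2\gg xL^{-J-1}.
\]
On the other hand, $\Theta_y(n)\ll L^{J+2}\prod_i\tau(f_i(n))$. H\"older's
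inequality then gives $\sum_{x<n\le2x}\Theta_y(n)^4\ll xL^{O(1)}$. By Cauchy's
inequality, $|\CG|\ge xL^{-C_1}$ for some constant $C_1$. Every $n\in\CG$ has
the required properties.
\end{proof}

\section{Proof of Theorems \ref{one} and \ref{many}}\label{Sproofs}

\begin{lem}\label{large}
Fix a positive integer $b$ and $A>0$. With $O(xL^{-A})$ exceptions, the rough
$n\in(x,2x]$ satisfy $m_{bn/\ell}<bn$ for every prime $\ell\mid n$.
\end{lem}

\begin{proof}
Suppose that the inequality fails, and put $h=bn/\ell$. Then
$m_h\ge h\ell>hz$. By \eqref{triv}, for large $x$ we have
\[
h>z,\qquad p_h>hz>h\exp\big((\log h)^{1/5}\big).
\]
By Proposition \ref{Pleast} and partial summation, the sum of $1/h$ over all
such $h$ is $\ll(\log z)^{-5A}\ll L^{-A}$. Each $h$ divides $bn$ for at most
$2bx/h$ values of $n\le2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take the integers $n$ given by Proposition \ref{Ppairs}. For each $b\in S$,
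remove the exceptions in Lemma \ref{large} with $A=C_1+1$. There remain
$\gg xL^{-C_1}$ values of $n$. By Proposition \ref{Pcrit}, each yields a prime
$p=bn+1$ with $b\in S$ and $\nu(p)=1$. Each prime arises from at most $|S|$
values of $n$. Taking $x=X/(3\max S)$ proves the theorem with $C=C_1+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $b=2^{k-1}$, and allow implied constants to depend on $k$. Consider the
rough $n\in(x,2x]$ for which $p=bn+1$ is prime. We apply the
Bombieri--Vinogradov theorem and Lemma \ref{FL}, with $g(2)=1/2$ and
$g(q)=1/(q-1)$ for odd $q$. This shows that there are
$\gg xV/L\gg xL^{-1.24}$ such $n$. Remove the exceptions in Lemma \ref{large}
with $A=2$.

We also remove each $n$ for which $jn=\phi(m)$ for some $j<b$ and some $m$. To
count these $n$, write $q-1=c_qd_q$ for each odd prime $q\mid m$, with
$c_q\mid j$ and $d_q\mid n$. As $n$ is odd and $j<2^{k-1}$, there are fewer than
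$k$ such primes.

If $q^2\mid m$ for some $q>z$, then $qd_q\mid n$. So $n$ is a multiple of
$d(cd+1)$ for some $c<b$ and some $d$ with $cd+1>z$. There are $O(x/z)$ such $n$.

Otherwise $n=\prod_qd_q$. Write $n=ed$, where $d$ is the largest of the $d_q$.
Then $e\le2x^{1-1/k}$, and both $bed+1$ and $cd+1$ are prime for some $c<b$. For
given $e$ and $c$, the upper bound sieve \cite[Theorem 2.3]{HR} allows
$\ll x(\log L)^2/(eL^2)$ values of $d$. The number $e$ is a product of fewer than
$k$ integers $(q-1)/c'\le2x$ with $c'<b$. Hence $\sum1/e\ll(\log L)^k$ by
Mertens' theorem.

In all we have removed $O(xL^{-2}(\log L)^{k+2})$ values of $n$. Take one of the
$\gg xL^{-1.24}$ that remain, and let $h\mid p-1$. If $n\nmid h$, then
$h\mid bn/\ell$ for some prime $\ell\mid n$, and so $m_h<p$. If $n\mid h$, then
$m_h<p$ would give $\phi(m_h)=jn$ with $j<b$, which we have excluded. So the
solutions of $m_h=p$ are exactly $h=n,2n,\dots,2^{k-1}n$, and $\nu(p)=k$.
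Finally, take $x=X/(3b)$.
\end{proof}

\section{Proof of Lemma \ref{I}}\label{Sdisp}

We use Linnik's dispersion method in its simplest form. Deeper estimates for
unbalanced convolutions of this shape are due to Fouvry and Radziwi\l\l{}
\cite{FR}.

Put $D=x^{0.41}$ and $\gamma(\chi)=\sum_{a\in\CA}\eta_1(a/Y)\chi(a)$. By Cauchy's
inequality, it suffices to show that for every $B>0$,
\begin{equation}\label{disp}
\sum_{d,d'\le D}\Big|\sum_{H<h\le2H}\Delta_d(h)\overline{\Delta_{d'}(h)}\Big|
\ll HY^2L^{-B}.
\end{equation}

The function $\Delta_d\overline{\Delta_{d'}}$ is periodic in $h$. Let $M(d,d')$
be its mean value. For fixed $a,a'\in\CA$, expanding the product gives four
periodic terms. For each of them, the sum over $h\in(H,2H]$ differs from $H$
times the mean by $O(1)$. Indeed, the condition $d\mid ah+1$ defines at most one
residue class. Removing a condition $(d,h)=1$ by M\"obius inversion costs a
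factor $\tau(d)$, which is absorbed by the accompanying $1/\phi(d)$. The same
applies to $d'$. So the inner sum in \eqref{disp} is $HM(d,d')+O(Y^2)$. The total
error $O(D^2Y^2)$ is acceptable, because $H=x^{1-o(1)}$.

By orthogonality,
\[
\Delta_d(h)=\frac1{\phi(d)}\sum_{\substack{\chi\bmod d\\ \chi\ne\chi_0}}
\chi(-h)\gamma(\chi).
\]
The mean of $\chi\overline{\chi'}$ vanishes unless $\chi$ and $\chi'$ are induced
by the same primitive character $\chi^*$. In that case it is at most $1$. Every
prime factor of an element of $\CA$ exceeds $\exp(L^{0.1})$, and $d$ has $O(L)$
prime factors. Therefore
\[
\gamma(\chi)=\gamma(\chi^*)+O\big(YL\exp(-L^{0.1})\big).
\]
Since $\sum_{d\le D,\,f\mid d}1/\phi(d)\ll L/\phi(f)$, we obtain
\begin{equation}\label{prim}
\sum_{d,d'\le D}|M(d,d')|\ll L^2\sum_{1<f\le D}\frac1{\phi(f)^2}
\sum_{\substack{\chi\bmod f\\ \chi\text{ primitive}}}|\gamma(\chi)|^2
+Y^2L^5\exp(-2L^{0.1}).
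\end{equation}

Let $F=L^{B+2}$, and suppose first that $f\le F$. Write $a=bq$ as in the proof of
\eqref{mass}, and apply the Siegel--Walfisz theorem to the sum over $q$. This is
permitted because $\log(Y/b)\ge L^{0.1}$. It gives $\gamma(\chi)\ll YL^{-B-3}$,
so these $f$ contribute $O(Y^2L^{-B})$ to \eqref{prim}.

For $f>F$, orthogonality gives
$\sum_{\chi\bmod f}|\gamma(\chi)|^2\ll\phi(f)(Y/f+1)Y$. These $f$ contribute
\[
\ll L^2\sum_{F<f\le D}\Big(\frac{Y^2}{f\phi(f)}+\frac Y{\phi(f)}\Big)
\ll\frac{L^2Y^2}F+L^3Y\ll Y^2L^{-B}.
\]
This proves \eqref{disp}, and with it the lemma. \qed

\end{document}
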